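\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\sd}{\mathfrak{s}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\bd}{\mathfrak{b}}
\newcommand{\Cd}{\mathfrak{C}}
\newcommand{\Td}{\mathfrak{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Berry-Esseen characteristics and Edgeworth expansions]{A short proof of the connection between Berry-Esseen characteristics and Edgeworth expansions}
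\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jirak, Wu and Zhao proved that a weakly dependent Bernoulli shift has a second order Edgeworth expansion precisely when its Berry-Esseen characteristic is $o(n^{-1/2})$. We give a short, self-contained proof. Three applications of a telescoping identity produce a first order recursion for the characteristic function of the partial sums, and one conditioning step damps its error terms. The only result quoted is Berry's smoothing lemma. The argument treats all moment orders $3\le p\le 4$ at once. It dispenses with the logarithmic moment assumption, and it removes the factors $n^{\delta}$ and $(\log n)^5$ from the known rates for $3<p<4$ and $p=4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_k)_{k\in\Z}$ be a centered stationary sequence with three moments, and let $S_n=X_1+\dots+X_n$. Under suitable weak dependence, the law of $S_n/\sqrt n$ is within $O(n^{-1/2})$ of a normal law. Correcting the normal distribution function by a third cumulant term gives the Edgeworth expansion $\Psi_n$, and one asks whether
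\begin{equation}\label{eq:edge}
\sup_{x\in\R}\big|\P(S_n\le x\sqrt n)-\Psi_n(x)\big|=o(n^{-1/2}).
\end{equation}
For i.i.d.\ summands this holds exactly in the non-lattice case \cite{Esseen}. For dependent summands, sufficient conditions come from Tikhomirov's method together with a conditional Cram\'er condition \cite{GH,Tikhomirov}, or from spectral theory, see \cite{FL} and the references there.

A necessary and sufficient condition was found by Jirak, Wu and Zhao \cite{JWZ}. They consider causal functions of i.i.d.\ innovations whose coupling coefficients satisfy $\sum_k k^2\lambda_k<\infty$ in $L^3$. Assuming slightly more than three moments, they show that \eqref{eq:edge} holds if and only if the \emph{Berry-Esseen characteristic} $\Cd_{T_n}$, defined in \eqref{eq:char} below, is $o(n^{-1/2})$. The characteristic is estimated for volatility models in \cite{JirakVol}. The Berry-Esseen bound itself, proved in this setting in \cite{Jirak16}, is now known under much weaker dependence conditions \cite{Jirak23,Jirak26}, and for studentized sums \cite{CLZ}. Those bounds stop at the order $n^{-1/2}$, and we know of no proof of the criterion other than the original one.

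That proof is long. It passes to the conditional laws of large blocks and compares these with auxiliary variables, using a new Nagaev-type inequality and the Berry-Esseen theorem of \cite{Jirak16}. The proof given here needs none of these steps.

\subsection{Fractional expansions}
For $3<p\le4$ moments, \cite{JWZ} adds an iteration over scales for artificially smoothed sums. The resulting remainders are $n^{1-p/2+\delta}$ for $p<4$ and $n^{-1}(\log n)^5$ for $p=4$. Our argument is the same for every $p\in[3,4]$, and gives $o(n^{1-p/2})$ and $O(n^{-1})$, respectively. We do not revisit the Wasserstein results or the applications in \cite{JWZ}.

\subsection{The approach}
Put $\varphi_k=\E e^{\ic tS_k}$ and $Y_k=e^{\ic tX_k}-1$, so that $\varphi_k-\varphi_{k-1}=\E[e^{\ic tS_{k-1}}Y_k]$. We expand the exponential as a telescoping sum three times, centering before each expansion. The remainder consists of centered products of four $Y$'s, each controlled by $\lambda_g$, where $g$ is the largest gap between its indices. There are $O(g^2)$ products with largest gap $g$, which matches the condition $\sum_g g^2\lambda_g<\infty$. The outcome is a first order recursion for $\varphi_k$. Its coefficients need not be computed, since letting $t\to0$ identifies them. After a crude $m$-dependent approximation, the error of the recursion carries as a factor the \emph{supremum norm} of a conditional characteristic function. This norm contracts by a fixed factor every $O(t^{-2}+m)$ steps. From there on, the proof is that of the i.i.d.\ case.

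The ingredients have a history. The expectations of our centered products are the centered moments of Statulevi\v{c}ius, which Heinrich \cite{Heinrich} used in a recursion for the characteristic function of $m$-dependent sums. Repeated telescoping and centering under summability conditions is the method of Rio \cite{Rio}, see also \cite{DR,LP}, and Jan \cite{Jan} applied it to characteristic functions. Cutting at the largest gap is a standard device for moment bounds, see e.g.\ \cite{DL}. Integrating out a window of innovations to obtain decay goes back, in this setting, to \cite{Jirak16}, and Lemma \ref{lem:damp} is a one-step version of that idea. The final smoothing argument is the one in \cite{JWZ}. What we add is the combination: stopping the expansion at four factors and damping its remainder in supremum norm gives an estimate that is uniform in $m$ and loses no logarithm.

\subsection{Structure and outline}
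Section \ref{sec:main} contains the results. Section \ref{sec:tech} states the key estimate, which concerns $m$-dependent sequences. The lemmas behind it are in Section \ref{sec:lemmas}, and it is proved in Section \ref{sec:prop}. Section \ref{sec:proofs} deduces the results.

\section{Main Results}\label{sec:main}

Write $\|X\|_p=(\E|X|^p)^{1/p}$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Let $(\varepsilon_k)_{k\in\Z}$ be i.i.d.\ with values in a measurable space, and let
\[
X_k=f(\varepsilon_k,\varepsilon_{k-1},\ldots),\qquad k\in\Z,
\]
for a measurable real function $f$. Given an independent copy $(\varepsilon'_k)_{k\in\Z}$, a superscript $[j]$ indicates that $\varepsilon_l$ has been replaced by $\varepsilon_l'$ for all $l\le j$. As in \cite{JWZ}, dependence is measured by the following variant of Wu's coefficients \cite{Wu}:
\[
\lambda_k=\big\|X_k-X_k^{[0]}\big\|_p\quad(k\ge0),\qquad \Lambda=\|X_0\|_p+\sum_{k\ge1}k^2\lambda_k .
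\]

\begin{ass}\label{ass}
For some $p\in[3,4]$,
\begin{enumerate}
\item[\bf(A1)] $\E|X_0|^p<\infty$ and $\E X_0=0$,
\item[\bf(A2)] $\Lambda<\infty$,
\item[\bf(A3)] $\sd^2=\sum_{k\in\Z}\E X_0X_k>0$.
\end{enumerate}
\end{ass}

This is Assumption 2.1 of \cite{JWZ} without its logarithmic moment condition. Since $\Lambda$ increases with $p$, nothing is lost by taking $p\le4$. The constants in $\lesssim$ and $O(\cdot)$, and the positive constants $c,c_0,n_0$, depend only on an upper bound for $\Lambda$ and a positive lower bound for $\sd$. Where $T_n$ is involved, they may also depend on $c_T$ below. The value of $c$ may change from line to line.

Let $s_n^2=n^{-1}\E S_n^2$ and $\kappa_n^3=n^{-3/2}\E S_n^3$. With $\Phi$ and $\phi$ the standard normal distribution function and density, put
\begin{gather*}
\Psi_n(x)=\Phi\Big(\frac{x}{s_n}\Big)+\frac{\kappa_n^3}{6s_n^3}\Big(1-\frac{x^2}{s_n^2}\Big)\phi\Big(\frac{x}{s_n}\Big),\\
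\Delta_n(x)=\P(S_n\le x\sqrt n)-\Psi_n(x).
\end{gather*}
For $0<a\le b$, the Berry-Esseen tail and characteristic of \cite{JWZ} are
\begin{gather}
\Td_a^b(x)=\int_{a\le|\xi|\le b}e^{-\ic\xi x}\,\E\big[e^{\ic\xi S_n/\sqrt n}\big]\Big(1-\frac{|\xi|}{b}\Big)\frac{d\xi}{\xi},\nonumber\\
\Cd_a=\inf_{b\ge a}\Big(\sup_{x\in\R}\big|\Td_a^b(x)\big|+\frac1b\Big).\label{eq:char}
\end{gather}
Our remainder term is explicit. With $q=p/(p-1)$, it is
\begin{equation}\label{eq:rn}
r_n=\frac1n+\frac1{\sqrt n}\,\bigg\|\frac{|X_0|^3}{\sqrt n+|X_0|}\bigg\|_q .
\end{equation}

\begin{thm}\label{thm:main}
Let Assumption \ref{ass} hold. There is $c_0\in(0,1]$ such that, for $T_n=c_T\sqrt n$ with any fixed $c_T\in(0,c_0]$ and for all $n\ge1$,
\[
\sup_{x\in\R}|\Delta_n(x)|\lesssim r_n+\Cd_{T_n}
\qquad\text{and}\qquad
\Cd_{T_n}\lesssim r_n+\sup_{x\in\R}|\Delta_n(x)|.
\]
\end{thm}

In both corollaries, $T_n$ is as in Theorem \ref{thm:main}.

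\begin{cor}\label{cor:three}
Let Assumption \ref{ass} hold with $p=3$. Then the following are equivalent:
\begin{enumerate}
\item[\bf(i)] $\sup_{x}|\Delta_n(x)|=o(n^{-1/2})$.
\item[\bf(ii)] $\Cd_{T_n}=o(n^{-1/2})$.
\end{enumerate}
If moreover $\E|X_0|^3(\log(1+|X_0|))^{\ad}<\infty$ for some $\ad\ge0$, then
\[
\sup_{x\in\R}|\Delta_n(x)|\lesssim o\big(n^{-1/2}\big)(\log n)^{-2\ad/3}+\Cd_{T_n}.
\]
\end{cor}

\begin{cor}\label{cor:frac}
Let Assumption \ref{ass} hold with $3<p\le4$. Then
\[
\sup_{x\in\R}|\Delta_n(x)|\lesssim n^{1-p/2}+\Cd_{T_n}
\qquad\text{and}\qquad
\Cd_{T_n}\lesssim n^{1-p/2}+\sup_{x\in\R}|\Delta_n(x)|.
\]
For $p<4$, the term $n^{1-p/2}$ may be replaced by $o(n^{1-p/2})$.
\end{cor}

\begin{rem}
The main theorem of \cite{JWZ} (Theorem 2.2 in the arXiv numbering) assumes the logarithmic moment with $\ad>2$. It asserts the equivalence of {\bf(i)} and {\bf(ii)}, and the bound with $(\log n)^{-\bd}$ for $2\bd+2<\ad$. Since then $\bd<2\ad/3$, it is contained in Corollary \ref{cor:three}. Theorems 2.7 and 2.8 of \cite{JWZ}, including their equivalences, are contained in Corollary \ref{cor:frac}.
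\end{rem}

\section{Main Technical Result and Notation}\label{sec:tech}

Let $\EE_j=\sigma(\varepsilon_l:l\le j)$ and $\GG_j=\sigma(\varepsilon_l:l>j)$. Conditioning on a set of innovations amounts to integrating out the others, a fact we use freely. For $k\ge0$, with $S_0=0$, put
\[
\varphi_k(t)=\E e^{\ic tS_k},\qquad \psi_k(t)=\frac{(\ic t)^2}{2}\E S_k^2+\frac{(\ic t)^3}{6}\E S_k^3 .
\]
Taylor remainders are measured by
\[
\omega(x)=\frac{|x|^3}{1+|x|},\qquad \rho(t)=t^4+|t|\,\big\|\omega(tX_0)\big\|_q ,
\]
so that $r_n=n\rho(n^{-1/2})$. The function $\omega$ is even and convex, as $\omega''(x)=2-2(1+|x|)^{-3}$, and
\begin{equation}\label{eq:omega}
\tfrac12\big(x^2\wedge|x|^3\big)\le\omega(x)\le x^2\wedge|x|^3,\qquad \omega(ax)\le(a^2\vee |a|^3)\,\omega(x).
\end{equation}
Since $2q\le p$, we have $X_0^2\in L^q$. Thus \eqref{eq:omega} and dominated convergence give
\begin{equation}\label{eq:rho}
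\rho(t)\lesssim|t|^3\quad\text{for }|t|\le1,\qquad \rho(t)=o(|t|^3)\quad\text{as }t\to0 .
\end{equation}

We say that $(X_k)$ has \emph{memory $m$}, where $m\ge1$, if $f$ depends only on its first $m$ arguments. Then $X_k$ is $\GG_{k-m}$-measurable, and $\lambda_g=0$ for $g\ge m$. No constant below depends on $m$.

\begin{prop}\label{prop:key}
Let Assumption \ref{ass} hold, and let $(X_k)$ have memory $m$. There is $c_0\in(0,1]$ such that, for all $n\ge1$ and $|t|\le c_0$,
\[
\big|\varphi_n(t)-e^{\psi_n(t)}\big|\lesssim n\rho(t)\exp\big(-cn\,(t^2\wedge m^{-1})\big).
\]
Moreover, $|\E S_n^3|\lesssim n$.
\end{prop}

\section{Main Lemmas}\label{sec:lemmas}

Assumption \ref{ass} is in force throughout this section. We fix $|t|\le1$, usually omit it from the notation, and write
\[
Y_k=e^{\ic tX_k}-1,\qquad Z_k=e^{\ic tS_k}.
\]

\subsection{Couplings and moments}
By construction, $(X_k^{[j]})_{k>j}$ has the law of $(X_k)_{k>j}$ and is independent of $\EE_j$. By stationarity, $\|X_k-X_k^{[j]}\|_p=\lambda_{k-j}$ for $k\ge j$. Also $\|X_0\|_p\le\lambda_0\le2\Lambda$, because $X_0$ is centered.

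\begin{lem}\label{lem:basic}\
\begin{enumerate}
\item[\bf(i)] $\|X_k-\E[X_k|\GG_j]\|_p\le\lambda_{k-j}$ for $k>j$.
\item[\bf(ii)] $\lambda_k\le2\lambda_g$ for $k\ge g\ge1$, and $\lambda_k\lesssim k^{-3}$.
\item[\bf(iii)] $\sd^2\lesssim1$, and $\E S_n^2=n\sd^2+O(1)$ for $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf(i)}: The difference is the conditional expectation of $X_k-X_k^{[j]}$ given $(\varepsilon_l)_{l\in\Z}$.

{\bf(ii)}: The variable $\E[X_k|\GG_{k-g}]$ does not involve $\varepsilon_l$, $l\le0$. By {\bf(i)}, it is within $\lambda_g$ of both $X_k$ and $X_k^{[0]}$ in $L^p$. Hence $\lambda_k\le2\lambda_g$, and $\lambda_k\sum_{g\le k}g^2\le2\Lambda$.

{\bf(iii)}: For $k\ge1$ we have $|\E X_0X_k|=|\E X_0(X_k-X_k^{[0]})|\le\Lambda\lambda_k$. Now use $n\sd^2-\E S_n^2=\sum_{k\in\Z}(n\wedge|k|)\,\E X_0X_k$.
\end{proof}

\subsection{Centered products}
For finite nonempty $J\subset\Z$, define $W_J$ recursively by
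\[
W_{\{k\}}=Y_k,\qquad W_{\{l\}\cup J}=Y_l\,(W_J-\E W_J)\quad\text{for }l<\min J .
\]
Let $g(J)$ be the largest gap between consecutive elements of $J$, with $g(J)=0$ if $|J|=1$.

\begin{lem}\label{lem:gap}\
\begin{enumerate}
\item[\bf(i)] If $|J|=4$, then $\big\|\E[W_J|\EE_{\min J}]\big\|_1\lesssim\lambda_{g(J)}\,\rho(t)$.
\item[\bf(ii)] If $|J|\le3$, there are complex numbers $\alpha_J,\beta_J$, not depending on $t$, such that
\[
\E W_J=\alpha_Jt^2+\beta_Jt^3+O\big(\lambda_{g(J)}\,\rho(t)\big),\qquad|\alpha_J|+|\beta_J|\lesssim\lambda_{g(J)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=g(J)$. If $|J|\ge2$, let $j$ and $j+g$ be consecutive elements of $J$.

{\bf(i)}: Define $W_J^*$ like $W_J$, with $Y_l^{[j]}$ in place of $Y_l$ for $l>j$. In its recursive construction, $Y_j$ multiplies a centered variable $D$ that is independent of $\EE_j$. All subsequent products therefore have mean zero, and $W_J^*=D\prod_{l\in J,\,l\le j}Y_l$. In particular $\E[W_J^*|\EE_{\min J}]=0$, and it suffices to bound $\|W_J-W_J^*\|_1$.

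A centered product is linear in each of its factors. So $W_J-W_J^*$ is a sum of at most three centered products, each having one factor $Y_l-Y_l^{[j]}$ with $l\ge j+g$, and three factors distributed as $Y_0$. By Lemma \ref{lem:basic} {\bf(ii)}, $\|Y_l-Y_l^{[j]}\|_p\le2|t|\lambda_g$. Centering at most doubles an $L^r$ norm, so H\"older's inequality with exponents $p,3q,3q,3q$ gives
\[
\|W_J-W_J^*\|_1\lesssim|t|\,\lambda_g\,\|Y_0\|_{3q}^3\lesssim\lambda_g\,\rho(t).
\]
The last step uses $|Y_0|^3\le(2\wedge|tX_0|)^3\le4\omega(tX_0)$.

{\bf(ii)}: Let $R(x)=e^{\ic x}-\sum_{r=0}^3(\ic x)^r/r!$. Then $|R'(x)|\le x^2\wedge|x|^3\le2\omega(x)$, and hence $|R(x)-R(y)|\le2|x-y|(\omega(x)+\omega(y))$. Let each of $U,V$ be a sum of at most three variables distributed as $X_0$. By convexity and \eqref{eq:omega}, $\|\omega(tU)\|_q$ and $\|\omega(tV)\|_q$ are at most $27\|\omega(tX_0)\|_q$. As $\E U=\E V=0$, H\"older's inequality yields
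\begin{equation}\label{eq:taylor}
\E e^{\ic tU}-\E e^{\ic tV}=\sum_{r=2}^3\frac{(\ic t)^r}{r!}\,\E\big[U^r-V^r\big]+O\big(\|U-V\|_p\,\rho(t)\big),
\end{equation}
and also $|\E[U^r-V^r]|\lesssim\|U-V\|_p$ for $r=2,3$. Taking $U=X_0$ and $V=0$ settles the case $|J|=1$.

Write $\Cov(A,B)=\E AB-\E A\,\E B$, without complex conjugation. If $|J|=2$, then $\E W_J=\Cov(Y_j,Y_{j+g})$. If $J=\{h<l<k\}$, then $\E W_J=\E[(Y_h-\E Y_0)Y_l(Y_k-\E Y_0)]$. Whichever of the two gaps is the larger, this equals
\[
\Cov\Big(\prod_{u\in J,\,u\le j}Y_u,\ \prod_{u\in J,\,u>j}Y_u\Big)-\E Y_0\,\Cov(Y_j,Y_{j+g}).
\]
The last term is $O(\lambda_gt^4)$ and goes into the remainder, because $|\E Y_0|\lesssim t^2$ and $|\Cov(Y_j,Y_{j+g})|=|\E Y_j(Y_{j+g}-Y_{j+g}^{[j]})|\lesssim\lambda_gt^2$. In both cases, multiplying out what is left gives at most three terms of the form
\[
\pm\Cov\big(e^{\ic tA},e^{\ic tB}\big)=\pm\Big(\E e^{\ic t(A+B)}-\E e^{\ic t(A+B^{[j]})}\Big),
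\]
where $A$ and $B$ are sums of $X_u$ over subsets of $J\cap(-\infty,j]$ and $J\cap(j,\infty)$, respectively. Since $\|B-B^{[j]}\|_p\le4\lambda_g$, the claim follows from \eqref{eq:taylor}.
\end{proof}

\subsection{Conditional characteristic functions}
For the rest of this section, $(X_k)$ has memory $m$. Put
\[
d_k=\big\|\E[Z_k|\GG_{k-m}]\big\|_\infty\quad(k\ge0),\qquad d_k=1\quad(k<0).
\]
For $k\ge0$, this is the smallest constant such that
\begin{equation}\label{eq:dual}
|\E Z_kW|\le d_k\,\E|W|\qquad\text{for all integrable $\GG_{k-m}$-measurable $W$.}
\end{equation}
Clearly $|\varphi_k|\le d_k\le1$. Applying \eqref{eq:dual} to $e^{\ic tX_{k+1}}W$, with $W$ measurable for $\GG_{k+1-m}$, shows that $d_{k+1}\le d_k$.

\begin{lem}\label{lem:damp}
For all integers $k\ge0$ and $L\ge1$, we have $d_{k+L+2m}\le\big(|\varphi_L|+3\Lambda|t|\big)\,d_k$.
\end{lem}

\begin{proof}
Let $\mathcal H$ be generated by all innovations except $\varepsilon_{k+1},\dots,\varepsilon_{k+L}$, and set
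\[
A=S_{k+L+m}-S_k,\qquad B=S_{k+L+2m}-S_{k+L+m},\qquad\Gamma=\E[e^{\ic tA}|\mathcal H].
\]
Let $W$ be integrable and $\GG_{k+L+m}$-measurable. Then $Z_k$, $B$ and $W$ are $\mathcal H$-measurable. Like $A$, the variable $\Gamma$ involves only the $\varepsilon_l$ with $k-m<l\le k+L+m$. Thus $\Gamma$ is independent of $W$, and $\Gamma e^{\ic tB}W$ is $\GG_{k-m}$-measurable. By \eqref{eq:dual},
\[
|\E Z_{k+L+2m}W|=\big|\E Z_k\Gamma e^{\ic tB}W\big|\le d_k\,\E|\Gamma|\,\E|W| .
\]
To bound $\E|\Gamma|$, let $U=\E[S_{k+L}-S_k|\GG_k]$ and $V=\E[S_{k+L+m}-S_{k+L}|\GG_{k+L}]$. By Lemma \ref{lem:basic} {\bf(i)}, each differs from the sum being conditioned by at most $\sum_{g\ge1}\lambda_g\le\Lambda$ in $L^1$. Now $U$ is independent of $\mathcal H$, while $V$ is $\mathcal H$-measurable. Hence
\[
\E|\Gamma|\le\E\big|\E[e^{\ic t(U+V)}|\mathcal H]\big|+2\Lambda|t|=\big|\E e^{\ic tU}\big|+2\Lambda|t|\le|\varphi_L|+3\Lambda|t|.\qedhere
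\]
\end{proof}

\subsection{The recursion}

\begin{lem}\label{lem:rec}
For all $k\ge1$, we have $|\E S_k^3-\E S_{k-1}^3|\lesssim1$ and
\[
\big|\varphi_k-e^{\psi_k-\psi_{k-1}}\varphi_{k-1}\big|\lesssim\rho(t)\,d_{k-5m}.
\]
\end{lem}

\begin{proof}
{\bf Step 1}: \emph{Telescoping.} Since $Z_{j-1}=1+\sum_{l=1}^{j-1}Z_{l-1}Y_l$, every integrable $W$ satisfies
\[
\E Z_{j-1}W=\varphi_{j-1}\E W+\sum_{l=1}^{j-1}\E\big[Z_{l-1}Y_l(W-\E W)\big].
\]
Start from $\varphi_k-\varphi_{k-1}=\E Z_{k-1}Y_k$ and apply this identity three times. We get
\begin{equation}\label{eq:expand}
\varphi_k-\varphi_{k-1}=\sum_{|J|\le3}\varphi_{\min J-1}\,\E W_J+\sum_{|J|=4}\E Z_{\min J-1}W_J ,
\end{equation}
where, here and below, $J$ runs over the subsets of $\{1,\dots,k\}$ containing $k$. For $r\ge2$, at most $(r-1)g^{r-2}$ of them have $|J|=r$ and $g(J)=g$. So {\bf(A2)} gives
\begin{equation}\label{eq:count}
\sum_{|J|\le4}\lambda_{g(J)}+\sum_{|J|\le3}g(J)\,\lambda_{g(J)}\lesssim1 .
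\end{equation}

{\bf Step 2}: \emph{The remainder.} Let $|J|=4$ and $h=\min J$. Then $W_J$ is $\GG_{h-m}$-measurable, and so is $\E[W_J|\EE_h]$. By \eqref{eq:dual} and Lemma \ref{lem:gap} {\bf(i)},
\[
|\E Z_{h-1}W_J|=\big|\E\big[Z_{h-1}\E[W_J|\EE_h]\big]\big|\lesssim d_{h-1}\,\lambda_{g(J)}\,\rho(t).
\]
By this bound and Lemma \ref{lem:gap} {\bf(ii)}, all terms with $g(J)\ge m$ vanish, and we discard them. The others have $\min J-1\ge k-3m$. Thus \eqref{eq:expand}, Lemma \ref{lem:gap} {\bf(ii)} and \eqref{eq:count} yield
\begin{equation}\label{eq:memory}
\varphi_k-\varphi_{k-1}=\sum_{|J|\le3}\varphi_{\min J-1}\,(\alpha_Jt^2+\beta_Jt^3)+O\big(\rho(t)\,d_{k-3m}\big).
\end{equation}

{\bf Step 3}: \emph{Reduction to first order.} By \eqref{eq:rho} and \eqref{eq:count}, relation \eqref{eq:memory} implies $|\varphi_l-\varphi_{l-1}|\lesssim t^2d_{l-3m}$ for every $l\ge1$. The sets in \eqref{eq:memory} have $k-\min J\le2g(J)\le2m$, so
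\[
|\varphi_{\min J-1}-\varphi_{k-1}|\lesssim g(J)\,t^2\,d_{k-5m}.
\]
By \eqref{eq:count}, replacing every $\varphi_{\min J-1}$ in \eqref{eq:memory} by $\varphi_{k-1}$ costs $O(t^4d_{k-5m})$. Hence
\begin{equation}\label{eq:first}
\varphi_k=\big(1+P_k(t)\big)\varphi_{k-1}+O\big(\rho(t)\,d_{k-5m}\big),
\end{equation}
where $P_k(t)=\sum_{|J|\le3}(\alpha_Jt^2+\beta_Jt^3)$ has coefficients of size $O(1)$.

{\bf Step 4}: \emph{Identification.} Fix $k$ and let $t\to0$. Then $\varphi_l=1+\psi_l+o(|t|^3)$ for $l=k-1,k$, and $\rho(t)=o(|t|^3)$. So \eqref{eq:first} gives $P_k=\psi_k-\psi_{k-1}+o(|t|^3)$. These are polynomials of degree at most three, hence $P_k=\psi_k-\psi_{k-1}$. Comparing the coefficients of $t^3$ proves the first claim. The second follows from \eqref{eq:first}, as $e^{P_k(t)}=1+P_k(t)+O(t^4)$ and $|\varphi_{k-1}|\le d_{k-5m}$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:prop}

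The bound for $\E S_n^3$ is immediate from Lemma \ref{lem:rec}. Let $0<|t|\le1$. By Lemma \ref{lem:basic} {\bf(iii)}, $|e^{\psi_n-\psi_k}|\lesssim e^{-\sd^2(n-k)t^2/2}$ for $0\le k\le n$. Multiplying the recursion of Lemma \ref{lem:rec} by $e^{\psi_n-\psi_k}$ and summing over $k$, we obtain for every $n\ge1$
\begin{equation}\label{eq:sum}
\big|\varphi_n-e^{\psi_n}\big|\lesssim\rho(t)\sum_{k=1}^nd_{k-5m}\,e^{-\sd^2(n-k)t^2/2}.
\end{equation}

We use \eqref{eq:sum} twice. First take $n=L=\lceil t^{-2}\rceil$ and bound each $d_j$ by one. Since $L\rho(t)\lesssim|t|$ and $t^2\E S_L^2=\sd^2+O(t^2)$,
\[
|\varphi_L|+3\Lambda|t|\le e^{-\sd^2/2}+O(|t|)\le e^{-\sd^2/4}\qquad\text{for }|t|\le c_0,
\]
if $c_0$ is small enough. With $M=L+2m$, Lemma \ref{lem:damp} and monotonicity give $d_j\le e^{-\sd^2\lfloor j/M\rfloor/4}$ for $j\ge0$, and this bound is trivial for $j<0$. As $5m\le3M$, it follows that $d_{k-5m}\lesssim e^{-\sd^2k/(4M)}$.

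Now return to \eqref{eq:sum} with arbitrary $n$. Because $t^2\ge1/M$, each summand is $O(e^{-\sd^2n/(4M)})$. Since $M\le4(t^{-2}\vee m)$, the proposition follows. \qed

\section{Proofs of Section \ref{sec:main}}\label{sec:proofs}

We quote Berry's smoothing lemma \cite[Lemma 1, XVI.3]{Feller}. For $b>0$, let $v_b(x)=(1-\cos bx)/(\pi bx^2)$ be the probability density with characteristic function $(1-|\xi|/b)\vee0$. If $F$ is a distribution function, and $G$ is a function with $G(-\infty)=0$, $G(\infty)=1$ and $|G'|\le K$, then
\begin{equation}\label{eq:berry}
\sup_x|F(x)-G(x)|\le2\sup_x\big|((F-G)*v_b)(x)\big|+\frac{24K}{\pi b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1}: \emph{Finite memory.} Let $m=\lceil n^{5/6}\rceil$ and $\tilde X_k=\E[X_k|\GG_{k-m}]$, and mark with a tilde all quantities that belong to this sequence. It is centered and has memory $m$. The difference $\tilde X_k-\tilde X_k^{[0]}$ is the conditional expectation of $X_k-X_k^{[0]}$ given $(\varepsilon_l,\varepsilon_l')_{l>k-m}$. So Jensen's inequality gives $\tilde\Lambda\le\Lambda$ and, $\omega$ being convex, $\tilde\rho\le\rho$. By Lemma \ref{lem:basic},
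\begin{equation}\label{eq:approx}
\|S_n-\tilde S_n\|_3\le n\lambda_m\lesssim n^{-3/2}.
\end{equation}
With the trivial bounds $\|S_n\|_3,\|\tilde S_n\|_3\le n\Lambda$, H\"older's inequality then gives
\begin{equation}\label{eq:moments}
|s_n^2-\tilde s_n^2|\lesssim n^{-3/2},\qquad|\kappa_n^3-\tilde\kappa_n^3|\lesssim n^{-1}.
\end{equation}
By Lemma \ref{lem:basic} {\bf(iii)}, whose proof does not use {\bf(A3)}, the numbers $s_n^2$, $\tilde s_n^2$ and $\tilde\sd^2$ all equal $\sd^2+O(n^{-1})$. They therefore exceed $\sd^2/2$ for $n\ge n_0$. For such $n$, Proposition \ref{prop:key} applies to $(\tilde X_k)$ with constants that do not depend on $n$. In particular, $|\kappa_n^3|\lesssim n^{-1/2}$ by \eqref{eq:moments}.

For $n<n_0$, the inequality $\|S_{n_0n}\|_2\le n_0\|S_n\|_2$ gives $s_n^2\ge\sd^2/(2n_0)$, so $\sup_x|\Delta_n(x)|\lesssim1$. Also $\Cd_{T_n}\le1/T_n$ and $r_n\ge1/n_0$, so the theorem is trivial. From now on, $n\ge n_0$.

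{\bf Step 2}: \emph{Low frequencies.} The Fourier-Stieltjes transform of $\Psi_n$ is
\[
\widehat\Psi_n(\xi)=e^{-s_n^2\xi^2/2}\big(1+(\ic\xi)^3\kappa_n^3/6\big).
\]
Let $|\xi|\le c_0\sqrt n$ and $t=\xi/\sqrt n$, so that $\psi_n(t)=-s_n^2\xi^2/2+(\ic\xi)^3\kappa_n^3/6$. By \eqref{eq:omega}, $n\rho(t)\le(|\xi|^3+\xi^4)r_n$. Using in turn \eqref{eq:approx}, Proposition \ref{prop:key}, \eqref{eq:moments}, and $|e^{\ic y}-1-\ic y|\le y^2/2$, we get
\begin{align*}
|\varphi_n(t)-\tilde\varphi_n(t)|&\lesssim n^{-2}|\xi|,\\
\big|\tilde\varphi_n(t)-e^{\tilde\psi_n(t)}\big|&\lesssim r_n\,(|\xi|^3+\xi^4)\big(e^{-c\xi^2}+e^{-cn^{1/6}}\big),\\
\big|e^{\tilde\psi_n(t)}-e^{\psi_n(t)}\big|&\lesssim n^{-1}(\xi^2+|\xi|^3)\,e^{-c\xi^2},\\
\big|e^{\psi_n(t)}-\widehat\Psi_n(\xi)\big|&\lesssim n^{-1}\xi^6\,e^{-c\xi^2}.
\end{align*}
We add these bounds and integrate. Since $r_n\ge n^{-1}$ and $\widehat\Psi_n$ has Gaussian decay,
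\begin{equation}\label{eq:low}
\int_{|\xi|\le T_n}\big|\varphi_n(\xi/\sqrt n)-\widehat\Psi_n(\xi)\big|\frac{d\xi}{|\xi|}+\int_{|\xi|>T_n}\big|\widehat\Psi_n(\xi)\big|\frac{d\xi}{|\xi|}\lesssim r_n .
\end{equation}

{\bf Step 3}: \emph{Smoothing.} The function $\Delta_n$ is integrable, and Fourier inversion gives
\[
2\pi(\Delta_n*v_b)(x)=\ic\int_{-b}^{b}e^{-\ic\xi x}\big(\varphi_n(\xi/\sqrt n)-\widehat\Psi_n(\xi)\big)\Big(1-\frac{|\xi|}{b}\Big)\frac{d\xi}{\xi}.
\]
By \eqref{eq:low}, uniformly in $x\in\R$ and $b\ge T_n$,
\begin{equation}\label{eq:final}
\big|2\pi(\Delta_n*v_b)(x)-\ic\,\Td_{T_n}^b(x)\big|\lesssim r_n .
\end{equation}
As $|\Psi_n'|\lesssim1$, \eqref{eq:berry} and \eqref{eq:final} give $\sup_x|\Delta_n(x)|\lesssim r_n+\sup_x|\Td_{T_n}^b(x)|+1/b$. The infimum over $b\ge T_n$ yields the first assertion. Conversely, $v_b$ is a probability density, so \eqref{eq:final} gives $\sup_x|\Td_{T_n}^b(x)|\lesssim r_n+\sup_x|\Delta_n(x)|$ for every $b\ge T_n$. Letting $b\to\infty$ yields the second.
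\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:three} and \ref{cor:frac}]
With $u=|X_0|/\sqrt n$, definition \eqref{eq:rn} reads
\[
r_n=n^{-1}+n^{1-p/2}\,\Big\||X_0|^{p-1}\frac{u^{4-p}}{1+u}\Big\|_q .
\]
The fraction is always at most one, and it is at most $n^{-(4-p)/4}$ when $|X_0|\le n^{1/4}$. Since $(p-1)q=p$,
\[
r_n\lesssim n^{1-p/2}\Big(n^{-(4-p)/4}+\big(\E|X_0|^p\mathbf 1_{\{|X_0|>n^{1/4}\}}\big)^{1-1/p}\Big).
\]
Hence $r_n\lesssim n^{1-p/2}$ for $3\le p\le4$, and $r_n=o(n^{1-p/2})$ for $3\le p<4$. If $p=3$ and the logarithmic moment of order $\ad$ is finite, the last expectation is $o((\log n)^{-\ad})$, so $r_n=o(n^{-1/2})(\log n)^{-2\ad/3}$. All assertions now follow from Theorem \ref{thm:main}.
\end{proof}

\end{document}
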